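\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\title{Factorization of permutations on graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, how many rounds of disjoint swaps along edges are needed to produce a given permutation of the vertices of a graph of bounded degree. The answer is the least congestion plus dilation of a system of walks which realizes the permutation and crosses each edge equally often in the two directions. For a path this gives Strang's linear bound for banded permutations, and for a cycle the balance condition is the vanishing of Panova's shifting index. On planar graphs of bounded degree we obtain a polynomial time algorithm which uses $O(\mathrm{OPT}+\log^5 n)$ rounds.
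\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}

Data stored in a network are often rearranged by exchanges between neighbors, and the time this takes is the number of rounds of simultaneous exchanges. For a path, Strang \cite{Strang} conjectured that $2w-1$ rounds suffice when no entry travels farther than $w$, however long the path is. This was proved by Panova \cite{Panova}, and also in \cite{ALSY} and \cite{SE}. Panova went on to treat the cycle, where an integer invariant, the shifting index, has to be split off first. In this paper we find the number of rounds, up to a constant factor, for every permutation on every graph of bounded degree.

Let $G$ be a finite connected simple graph with $n$ vertices and maximum degree at most $\Delta$. A \textbf{layer} is a product of disjoint transpositions along edges of $G$. Following Alon, Chung and Graham \cite{ACG}, we write $\rt(G,\pi)$ for the least number of layers whose product is $\pi$.

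A \textbf{walk system} for $\pi$ consists of a walk from $x$ to $\pi(x)$ for each vertex $x$, together with any number of additional closed walks. It is \textbf{balanced} if, in total, each edge is traversed equally often in the two directions. It has \textbf{width} at most $T$ if each walk has at most $T$ steps and at most $T$ steps of the whole system arrive at any one vertex. Let $\beta(G,\pi)$ be the least width of a balanced walk system for $\pi$. No order of the steps in time enters this definition.

We prove the following.

\begin{theorem}\label{main}
For each $\Delta$ there is a constant $C(\Delta)$ such that, for every $G$ as above and every permutation $\pi$ of its vertices,
$$\beta(G,\pi)\le \rt(G,\pi)\le C(\Delta)\,\beta(G,\pi).$$
Given a balanced walk system of width $T$, a factorization into at most $C(\Delta)T$ layers can be found in expected time polynomial in $n$ and $T$.
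\end{theorem}

On a path every walk system is balanced, and a permutation of bandwidth $w$ has $\beta\le 2w$. So we recover Strang's bound, though not its exact constant. On a cycle a walk system has the same net flow through every edge, and for short arcs this number is the shifting index. Balance cannot be dropped: the rotation of an $n$-cycle has a walk system of width $1$, but $\beta\ge n-1$. The theorem says that length, congestion and net flow are the only obstacles to a short factorization. In particular, memory at the vertices saves at most a constant factor.

\begin{cor}\label{memory}
Suppose that, besides the token which has to go from $x$ to $\pi(x)$, each vertex $x$ holds any number of auxiliary tokens, which must end where they began. Suppose that in one round every edge may exchange a pair of tokens, each token moving at most once. If $\pi$ can be carried out in $r$ such rounds, then $\rt(G,\pi)\le \Delta C(\Delta)r$.
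\end{cor}

The problem of finding $\rt(G,\pi)$ is also known as parallel token swapping or qubit routing. It is NP-hard even on trees \cite{Aich}. Worst case bounds are known for many graphs, for example in \cite{ACG} and \cite{Nenadov}, but few results concern an individual permutation. Kawahara, Saitoh and Yoshinaka \cite{KSY} come within one round of the optimum on paths. Bansal, G\"unl\"uk and Shapley \cite{BGS} come within a constant factor on cycles and subdivided stars, and use at most $2\rt(G,\pi)+2h$ rounds on grids with $h$ rows. They also show that the distances from $x$ to $\pi(x)$ alone cannot give a good estimate. The grid algorithm of \cite{DFKMS} rotates whole cycles in one step, which is a different problem. In Section \ref{section:planar} we apply Theorem \ref{main} to planar graphs of bounded degree and find factorizations with $O(\rt(G,\pi)+\log^5 n)$ layers. To our knowledge, the only earlier guarantee for this class is the general bound $3n$ of \cite{ACG}.

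The closest relative of Theorem \ref{main} is the theorem of Leighton, Maggs and Rao \cite{LMR}, by which packets can be sent along given simple paths in time $O(\text{congestion}+\text{dilation})$. Packets move into empty buffers. A swap instead pushes another token backwards, and that token has to be brought home too. In Section \ref{section:loops} we show that the cost of doing so is governed by the net flow as a function of time, and that it is linear when this function is sufficiently regular. In Section \ref{section:schedules} we construct a schedule with that regularity.

Our schedule adapts Rothvoss's proof \cite{Rothvoss} of the theorem of \cite{LMR}, from which we take the use of conditional expectations and of staggered blocks. Running a shift against its inverse on a second copy of the system is a familiar device in the index theory of quantum cellular automata \cite{GNVW}. Lemma \ref{bounded} is a finite analogue of Matui's description \cite{Matui} of the kernel of the index map of a topological full group, and the deletion of marks in Lemma \ref{delete} is the usual passage to a first return map.

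\section{Marked curves}\label{section:curves}

Products are read from left to right, and logarithms are to base $2$. Constants in $O(\cdot)$ may depend on $\Delta$, while an \textbf{absolute} constant may not. We use freely Hall's theorem, K\H{o}nig's theorem on regular bipartite multigraphs, and the integrality of network flows.

\begin{lemma}\label{local}
On a connected graph with degrees $O(1)$, a permutation whose cycles have diameter $O(1)$ is a product of $O(1)$ layers.
\end{lemma}
\begin{proof}
A cycle is a product of two involutions of its support, so it is enough to treat an involution. Join the two ends of each transposition by a shortest path. The ends of a path with $l$ edges can be exchanged by $2l-1$ swaps which restore its interior. Each path meets $O(1)$ others, so the paths fall into $O(1)$ families of disjoint paths.
\end{proof}

Let $H=(V,E)$ be a connected simple graph with degrees $O(1)$, and let $K=O(1)$. The graph $H^K$ has vertex set $V\times\{1,\dots,K\}$. Its vertices are called \textbf{cells}, and the cell $(v,k)$ lies \textbf{over} $v$ on \textbf{track} $k$. Two distinct cells are adjacent if they lie over equal or adjacent vertices. The \textbf{cost} of a permutation $\sigma$ of the cells is $\|\sigma\|=\rt(H^K,\sigma)$. A walk system for $\sigma$ is defined as before, except that its walks are taken in $H$, from the vertex under $x$ to the vertex under $\sigma(x)$.

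A \textbf{curve} is a closed walk in $H$, read cyclically. A \textbf{marking} $A$ of a family of curves attaches distinct cells to some of the visits made by the curves, each cell to a visit of the vertex under it. Marks at the same visit are ordered. The permutation $\sigma_A$ sends each mark to the next mark on its curve and fixes all other cells. The \textbf{stretches} of $A$ are the arcs between consecutive marks and the unmarked curves. They form a walk system for $\sigma_A$, in which unmarked cells have empty walks. Conversely, by concatenating walks along the cycles of $\sigma$, we turn any walk system for $\sigma$ into a family of curves marked by the cells that $\sigma$ moves.

\begin{lemma}\label{delete}
Let $A'\subset A$ be markings of the same curves, and suppose that each stretch of $A'$ contains at most $p$ marks of $A\setminus A'$. Then $\sigma_A=\tau_1\cdots\tau_p\,\sigma_{A'}$, where each $\tau_i$ is an involution whose transpositions exchange the ends of nonoverlapping arcs, each arc lying in a stretch of $A'$.
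\end{lemma}
\begin{proof}
If the mark $y$ follows the mark $x\neq y$, then deleting $y$ multiplies the permutation on the left by $(x\ y)$. Deleting the only mark of a curve changes nothing. So we may add to $A'$ one mark of $A$ from each curve that is marked in $A$ but not in $A'$. Now in each of $p$ rounds delete the first remaining mark of $A\setminus A'$ in every stretch.
\end{proof}

We can already prove a form of the theorem for bounded width.

\begin{lemma}\label{bounded}
Let $K\ge3$. If $\sigma$ fixes every cell of the last track and has a balanced walk system of width at most $B=O(1)$, then $\|\sigma\|=O(1)$.
\end{lemma}
\begin{proof}
Call a marking short if its stretches have at most $4B$ steps. If one short marking contains another, then their permutations differ by a factor of cost $O(1)$, by Lemmas \ref{delete} and \ref{local}. Passing through the union, we see that the same holds for two short markings of the same curves on disjoint sets of tracks.

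Any family of curves with at most $B$ arrivals at each vertex has a short marking on any one prescribed track. Indeed, leave the curves with fewer than $B$ steps unmarked, and cut the others into arcs with between $B$ and $2B$ steps. Any $k$ arcs arrive at $k$ or more vertices. By Hall's theorem we can mark one arrival in each arc, all at different vertices.

Start with the marked curves of $\sigma$, and replace the marking by a short one on the last track. Split $E$ into $O(1)$ matchings. For each matching, perform the following round $B$ times.

For every edge $uv$ of the matching which is still traversed, choose a step $u\to v$ and a step $v\to u$. Both exist by balance. Using a second track, put marks $a$ and $c$ immediately before these two steps. Multiply the permutation on the left by the layer formed by all the transpositions $(a\ c)$. The new permutation has a walk system in which $a$ follows the old stretch of $c$ without its first step, and $c$ follows the old stretch of $a$ without its first step. This system is balanced and its stretches are no longer than before. It consists of the old steps with the chosen pairs removed. Finally, replace its marking by a short one on a third track.

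Each round costs $O(1)$. After the last round no steps are left, so the empty marking is short, and its permutation is the identity.
\end{proof}

\section{Loops of flows}\label{section:loops}

Orient the edges of $H$ arbitrarily. A \textbf{flow} is a vector $\phi\in\mathbb R^E$, its largest entry in absolute value is $|\phi|$, and $\dv\phi(v)$ is the inflow minus the outflow at $v$. The flow $[W]$ of a walk $W$ counts its traversals with signs. A walk system is balanced exactly when its flows add up to zero.

\begin{lemma}\label{transport}
Let $\phi$ be an integer flow with $|\phi|=O(1)$. Suppose that each vertex $v$ holds $n(v)\ge1$ tokens and that $n(v)+\dv\phi(v)\ge1$. Then the tokens can follow walks of length $O(1)$ whose flows add up to $\phi$.
\end{lemma}
\begin{proof}
Replace each edge $e$ by $|\phi(e)|$ arcs in the direction of the flow. Add dummy arcs from vertices of positive divergence to vertices of negative divergence, until in-degree equals out-degree everywhere. Then add dummy loops to make the digraph regular of degree $O(1)$. By K\H{o}nig's theorem its arcs split into $O(1)$ permutations. For each of these in turn, send one token along every genuine arc.

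A vertex with $\dv\phi\ge0$ receives a token whenever it sends one, and a vertex with $\dv\phi<0$ sends a token whenever it receives one. So the number of tokens at $v$ changes monotonically from $n(v)$ to $n(v)+\dv\phi(v)$, and a token is always available.
\end{proof}

Let $m$ be an even absolute constant, to be fixed in Section \ref{section:schedules}, and put
$$M=3m+1,\qquad K=4M+1.$$
Place a token in each cell of the first $M$ tracks. A \textbf{motion} is a finite sequence of \textbf{moves}, made at times in $(0,1]$, in each of which every token follows a walk of length $O(1)$ in $H$. During a motion we record only the vertex at which a token stands. Let $F(t)$ be the total flow of the moves made up to time $t$, so that $v$ holds $M+\dv F(t)(v)$ tokens at that time. We require that $F(1)=0$ and that $|\dv F(t)(v)|\le m$ for all $t$ and $v$.

At the end each vertex holds $M$ tokens again. Putting them back into its cells gives a permutation, the \textbf{outcome} of the motion. The order in which this is done affects the cost by $O(1)$.

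\begin{lemma}\label{three}
Suppose that three motions have $N$ moves in total, and that their flows satisfy $|F_1(t)+F_2(t)+F_3(t)|=O(1)$ for all $t$. Then their outcomes satisfy
$$\|\sigma_1\|\le\|\sigma_2\|+\|\sigma_3\|+O(N+1).$$
\end{lemma}
\begin{proof}
Run the motions simultaneously on three disjoint sets of $M$ tracks. A fourth set of $M$ tracks will carry the flow $\varepsilon=-F_1-F_2-F_3$, whose divergence is at most $M-1$ in absolute value. For each value of $\varepsilon$, use Lemma \ref{transport} to fix walks with that flow which start from the initial position of the fourth set of tokens. For the value $0$ take empty walks. Whenever $\varepsilon$ changes, these tokens retrace the walks of the old value and then follow those of the new one. They all end where they began.

The four flows add up to zero at all times. Hence every vertex always holds $4M$ tokens, and we can keep them in its first $4M$ cells. Each move then becomes a permutation of cells which fixes the last track and has a balanced walk system of width $O(1)$. By Lemma \ref{bounded}, the permutation acting as $\sigma_1,\sigma_2,\sigma_3,\id$ on the four sets of tracks has cost $O(N+1)$. It remains to undo $\sigma_2$ and $\sigma_3$. Transferring either of them to another set of tracks is a conjugation by one layer.
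\end{proof}

The cost of an outcome therefore depends essentially only on the loop $t\mapsto F(t)$. We now contract this loop, working from the finest and the coarsest scales at once.

\begin{prop}\label{even}
Let $N=2^J$ with $J$ even. Consider a motion with moves at the times $1/N,2/N,\dots,1$, and let $F_t$ be its flow after $t$ moves. Suppose that $|\dv F_t(v)|\le m/2$ for all $t,v$, and that
\begin{equation}\label{second}
|F_{t-\tau}-2F_t+F_{t+\tau}|=O\big(\tau^{15/16}+\tau^2/N\big)\qquad(1\le\tau\le t\le N-\tau).
\end{equation}
Then the outcome has cost $O(N)$.
\end{prop}
\begin{proof}
By a loop we mean a piecewise linear map $g:[0,1]\to\mathbb R^E$ with $g(0)=g(1)=0$ and $|\dv g(t)(v)|\le m$. Let $\Lip g$ be its Lipschitz constant for the norm $|\cdot|$.

Sample $g$ at the multiples of $1/\lceil\Lip g\rceil$. By the integrality of flows, each sample can be rounded to an integer flow, changing each entry by less than $1$ and keeping the divergence in $[-m,m]$. Lemma \ref{transport} then gives a motion with $\lceil\Lip g\rceil$ moves whose flow stays within $2$ of $g$. Fix one such motion, and let $\kappa(g)$ be the cost of its outcome. For $g=0$ there are no moves and $\kappa(0)=0$.

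Apply Lemma \ref{three} with one motion empty. If a motion with $N'$ moves and outcome $\sigma$ stays within $O(1)$ of $g$, we get
\begin{equation}\label{compare}
\big|\,\|\sigma\|-\kappa(-g)\,\big|=O(N'+\Lip g+1).
\end{equation}
In particular $|\kappa(g)-\kappa(-g)|=O(\Lip g+1)$. If $g$, $h$ and $g+h$ are loops, then Lemma \ref{three} for $g+h$, $-g$, $-h$ now gives
\begin{equation}\label{sum}
\kappa(g+h)\le\kappa(g)+\kappa(h)+O(\Lip g+\Lip h+1).
\end{equation}

For $0\le k\le J$, let $f_k$ be the linear interpolation of the flow of our motion at the multiples of $2^{-k}$. Then $f_0=0$, and the difference of any two of the $f_k$ is a loop. The difference $\Lambda_k=f_k-f_{k-1}$ consists of $2^{k-1}$ tents, each going in a straight line from $0$ to some flow and back. The peak of a tent is minus half of a second difference as in \eqref{second}, with $\tau=N/2^k$. Hence
\begin{equation}\label{tent}
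\Lip\Lambda_k=O\big(N\,2^{-(J-k)/16}+N\,2^{-k}\big).
\end{equation}

We claim that $\kappa(\Lambda_k)=O(\Lip\Lambda_k+1)$. If $\Lip\Lambda_k\le2^k$, then $|\Lambda_k(t)|\le1$ for all $t$, and we apply \eqref{compare} to the empty motion. Otherwise, follow the first half of each tent with $\lceil2^{-k}\Lip\Lambda_k\rceil$ moves as above, and in the second half let every token retrace its steps. This motion has at most $2\Lip\Lambda_k$ moves and trivial outcome, so \eqref{compare} applies again.

Put $g_r=f_{J-r}-f_r$, so that $g_0=f_J$ and $g_{J/2}=0$. For $r<J/2$ we have
$$g_r=(g_{r+1}+\Lambda_{r+1})+\Lambda_{J-r},\qquad g_{r+1}+\Lambda_{r+1}=f_{J-r-1}-f_r.$$
Each loop here is a sum of some of the $\Lambda_k$ with $r<k\le J-r$, so by \eqref{tent} its Lipschitz constant is $O(N2^{-r/16})$. Two applications of \eqref{sum} give
$$\kappa(g_r)\le\kappa(g_{r+1})+O(N2^{-r/16}+1).$$
Summing over $r$, we obtain $\kappa(f_J)=O(N)$. The given motion stays within $O(1)$ of $f_J$, and \eqref{compare} finishes the proof.
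\end{proof}

\section{Regular schedules}\label{section:schedules}

We will use the fact that the vertices of a connected graph can be listed so that consecutive ones are at distance at most $3$; see \cite{Karaganis}. We also use the Lov\'asz local lemma in the following form. Suppose that some bad events are determined by independent variables, that each has probability at most $p$, and that each shares variables with at most $d$ others. If $ep(d+1)\le1$, then some values of the variables avoid all the bad events.

\begin{prop}\label{sparse}
There is an absolute choice of $m$, and hence of $K$, with the following property. If a permutation $\sigma$ of the cells of $H^K$ moves only cells of the first two tracks and has a balanced walk system of width at most $T$, then $\|\sigma\|=O(T)$.
\end{prop}
\begin{proof}
We construct a motion with outcome $\sigma$ which satisfies Proposition \ref{even}. We may assume that $T$ is a power of $2$.

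\smallskip\noindent\emph{Step 1: jobs.}
Erase loops from the walks of the cells moved by $\sigma$, leaving simple paths. We call these the \textbf{open jobs}. Split the erased parts and all remaining walks into simple cycles, discarding pairs of opposite steps. The total flow is still zero. There may be far more cycles than tokens, so one token will have to go around many of them.

Say that a cycle has type $a$ if its length is in $(2^{a-1},2^a]$, where $4\le2^a\le T$. Let $c_a(v)$ be the number of cycles of type $a$ through $v$, so that $\sum_ac_a(v)\le T$. Spread a unit mass uniformly over each cycle. By integrality we can give each cycle a base vertex on it, so that $v$ is the base of $b_a(v)\le\lceil2^{1-a}c_a(v)\rceil$ cycles of type $a$. Then $\sum_a2^ab_a(v)\le4T$.

List $V$ with consecutive vertices at distance at most $3$, and join consecutive vertices by shortest paths, called links. Each vertex lies on $O(1)$ links. For each type $a$ that occurs, cut the list into intervals with between $2^{a-1}$ and $2^a$ vertices. Sort the cycles of type $a$ based in an interval by the position of their base. Cut the sorted sequence into \textbf{groups} of $T/2^a$ cycles, of which only the last may be incomplete.

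Let each complete group spread a unit mass equally among the bases of its cycles, counted with multiplicity. Let each incomplete group spread a unit mass uniformly over its interval. A vertex receives at most $4+\sum_{a\ge2}2^{1-a}\le5$. By integrality each group can be given a \textbf{home} in the support of its mass, with at most $5$ homes at each vertex.

To each cycle corresponds a \textbf{closed job}: go from the home of its group to its base by a simple path within the intervening links, go around the cycle, and return by the same path. This job has the flow of the cycle and at most $7\cdot2^a$ steps. It arrives at any vertex at most $3$ times. For each type, a link is used by at most one complete and one incomplete group. So it is used by at most $\sum_a2T/2^a\le T$ jobs, and all jobs together arrive $O(T)$ times at any vertex. Fill the incomplete groups with empty jobs.

Let $i_0$ be a large absolute constant, and let $N=2^J=2^sT$. Closed jobs of type $a$ are given the \textbf{class} $j=a+s$, and open jobs the class $J$. A group of class $j$ then has $N/2^j$ jobs. We choose $s=O(1)$ so that $s\ge i_0$, $J$ is even, a job of class $j$ has at most $2^j/16$ steps, and at most $N/8$ steps arrive at any vertex. The degrees of $H$ affect $s$, but they will not affect $i_0$.

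\smallskip\noindent\emph{Step 2: a random schedule.}
The $k$th step of a job of class $j$ is performed in the move $\lceil t_k\rceil$, taken modulo $N$ in $\{1,\dots,N\}$, where
\begin{equation}\label{time}
t_k=S+k+\sum_{i=i_0-2}^{j-1}u_{i,k}\,2^{-\lfloor i/2\rfloor}d_i(k).
\end{equation}
Here $d_i(k)$ is the distance from $k$ to the nearest odd multiple of $2^{i-1}$. These multiples cut the job into blocks of at most $2^i$ steps. The number $u_{i,k}$ is constant on each block and uniform on $\{0,2^{-i},\dots,1-2^{-i}\}$, independently for different jobs, indices $i$ and blocks.

The function $k\mapsto u_{i,k}d_i(k)$ is $1$-Lipschitz, and the $i$th term of the sum is at most $2^{i/2}$. So for large $i_0$ we have $1/2\le t_{k+1}-t_k\le3/2$, and for $i\ge i_0$ the terms with index at most $i$ add up to at most $2^i/16$.

The random choices are made in \textbf{stages} $i=J,J-1,\dots,i_0-2$, and $u_{i,k}$ is drawn at stage $i$. The starting time $S$ of an open job is drawn at stage $J$, as the sum of two independent uniform elements of $\{0,\dots,N/4-1\}$. Thus open jobs do not wrap around modulo $N$.

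For a closed job of class $j$, the starting time $S\in\{0,\dots,N-1\}$ is chosen through its binary digits. The digit of $2^{i-1}$ is chosen at stage $i>j$, as follows. Within a group, the jobs which agree in all higher digits form sets of size $2^{i-j}$. Pair off each such set, and let an independent fair coin for each pair decide which job gets the digit $0$ and which gets $1$. The lowest $j$ digits are drawn together at stage $j$, uniformly and independently for each job. At any moment, the undrawn digits of a given job are uniform and independent of its numbers $u_{i,k}$.

The jobs of a group start in different slots $[c2^j,(c+1)2^j)$, and each lasts at most $2^j/8$. So two tokens can perform them all, one taking the even slots and the other the odd slots, and waiting at home in between. Each open job has its own token.

For $i_0\le i\le J$ the schedule has the following three properties.
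\begin{enumerate}
\item[(a)] Given the stages before stage $i$, the move in which a step is performed is confined to a cyclic interval of at most $2^{i+1}$ moves.
\item[(b)] Given these stages, the variables of stage $i$ are independent. The law of the move of a step, conditional also on stage $i$, depends on just one of them. Each variable governs at most $2^i$ steps, belonging to at most two jobs.
\item[(c)] Given stage $i$ and the stages before it, a step is performed in any given move with probability at most $2^{5-i/2}$.
\end{enumerate}
For (a), the value of $S$ is confined to $2^i$ consecutive integers, and the undetermined terms of the sum in \eqref{time} add up to at most $2^i/16$. In (b) the variable is a coin if $j<i$, the last choice concerning $S$ if $j=i$, and the number $u_{i,k}$ if $j>i$.

For (c), if $j<i$ then $S$ is still uniform on $2^{i-1}$ consecutive integers. Suppose that $j\ge i$. Odd multiples of $2^{i-2}$ and odd multiples of $2^{i-3}$ are at least $2^{i-3}$ apart. Hence $d_l(k)\ge2^{i-4}$ for $l=i-1$ or $l=i-2$. The $l$th term in \eqref{time} is then uniform on a progression of $2^l$ numbers with difference at least $2^{-l}2^{i/2-4}$. It lies in a given unit interval with probability at most $2^{4-i/2}+2^{-l}\le2^{5-i/2}$.

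\smallskip\noindent\emph{Step 3: fixing the choices.}
A \textbf{resource} is a vertex or a directed edge. A step uses its directed edge and the vertex at which it arrives. Let $Y(\rho,t)$ be the number of steps using the resource $\rho$ in move $t$. Let $Y_i(\rho,t)$ be its expectation conditional on the stages $J,\dots,i$, and let $Y_{J+1}$ be the unconditional expectation. No value of $S$ has probability above $4/N$, so $Y_{J+1}\le1/2$.

We fix the stages $i=J,\dots,i_0$ in turn, in such a way that
\begin{equation}\label{stage}
|Y_i(\rho,t)-Y_{i+1}(\rho,t)|\le2^{-i/8}\qquad\text{for all }\rho,t.
\end{equation}
For large $i_0$ this keeps every $Y_i(\rho,t)$ at most $1$.

Suppose that the stages before $i$ are fixed. Call a step \textbf{live} for $(\rho,t)$ at stage $i$ if it uses $\rho$ and its interval in (a) contains $t$. A live step is certain to be performed less than $2^{i+1}$ moves away from $t$. Since $Y_{i+1}\le1$, it follows that
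\begin{equation}\label{live}
\text{at most }2^{i+2}\text{ steps are live for }(\rho,t)\text{ at stage }i.
\end{equation}

A job uses a resource at most $3$ times. By (b) and (c), $Y_i(\rho,t)$ is a sum of independent variables with values in $[0,6\cdot2^{5-i/2}]$, and its mean is $Y_{i+1}(\rho,t)\le1$. Its variance is therefore at most $6\cdot2^{5-i/2}$. By Bernstein's inequality, \eqref{stage} fails at $(\rho,t)$ with probability at most $2\exp(-c2^{i/4})$, for an absolute $c>0$.

By \eqref{live}, this event involves at most $2^{i+2}$ variables. By (a) and (b), each variable is involved in at most $2^i\cdot2\cdot2^{i+1}$ events. So each event shares variables with at most $2^{3i+4}$ others. If the absolute constant $i_0$ is large enough, the local lemma applies for every $i\ge i_0$ and gives \eqref{stage}. We fix the last two stages arbitrarily.

\smallskip\noindent\emph{Step 4: the motion.}
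By \eqref{live} at stage $i_0$, we have $Y(\rho,t)\le2^{i_0+2}$. A token which is in the middle of a job after move $t$ arrived at its present vertex in move $t$ or $t-1$. The other tokens at a vertex are at home or at an end of an open job, and there are at most $10+2+2$ of these. So no vertex ever holds more than $m_0=2^{i_0+3}+14$ of our tokens. We set $m=2m_0$.

Start the token of each open job in its own cell. Start each other token in a free cell of the first $M$ tracks, over the vertex where the periodic schedule places it at time $0$. This may be in the middle of a closed job; after $N$ moves the token is back at the same vertex. All remaining tokens of the first $M$ tracks stay at rest.

Each token makes at most two steps in a move, and each step of each job is made once. Hence $F_N=0$ by balance, $|\dv F_t(v)|\le m_0=m/2$, and we have a motion with outcome $\sigma$.

It remains to check \eqref{second}. Fix a directed edge $\rho$ and an interval $I$ of $\tau$ moves, and put $i=\max(i_0,\lceil\frac12\log\tau\rceil)$. By \eqref{stage},
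$$\sum_{t\in I}|Y_{i+1}(\rho,t)-Y_{J+1}(\rho,t)|=O(\tau2^{-i/8})=O(\tau^{15/16}).$$
A step whose interval in (a) lies inside $I$ or outside $I$ contributes equally to $\sum_{t\in I}Y(\rho,t)$ and to $\sum_{t\in I}Y_{i+1}(\rho,t)$. Every other step using $\rho$ is live at the first or the last move of $I$. By \eqref{live} there are at most $2^{i+3}=O(\tau^{1/2})$ such steps. Therefore
\begin{equation}\label{window}
\sum_{t\in I}Y(\rho,t)=\sum_{t\in I}Y_{J+1}(\rho,t)+O(\tau^{15/16}).
\end{equation}

A step of a closed job contributes $1/N$ to $Y_{J+1}(\rho,t)$ for every $t$. The starting time of an open job has a triangular law, so the contribution of one of its steps changes by at most $16/N^2$ from one move to the next. At most $N/8$ steps use $\rho$. Hence the sums of $Y_{J+1}(\rho,\cdot)$ over two adjacent intervals of length $\tau$ differ by at most $2\tau^2/N$. Together with \eqref{window}, applied to both directions of each edge, this gives \eqref{second}. Proposition \ref{even} now yields $\|\sigma\|=O(N)=O(T)$.
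\end{proof}

Since $K$ does not depend on the degrees of $H$, we can find the extra tracks inside $G$ itself.

\begin{proof}[Proof of Theorem \ref{main}]
In a factorization into $r$ layers, each vertex traces out a walk of at most $r$ steps, and at most $r$ steps arrive at any vertex. Each swap crosses its edge once in each direction. Thus $\beta(G,\pi)\le\rt(G,\pi)$.

Conversely, let $\pi\ne\id$ have a balanced walk system of width $T$. By Lemma \ref{local} we may assume that $n\ge K$. List the vertices of $G$ with consecutive ones at distance at most $3$, and cut the list into \textbf{clusters} of at least $K$ and fewer than $2K$ vertices. Let $H$ be the graph on the clusters in which two clusters are adjacent if an edge of $G$ joins them. Its degrees are at most $2K\Delta$.

Regard $K$ vertices of each cluster as its cells. By Lemma \ref{local}, a layer of $H^K$ is a product of $O(1)$ layers of $G$, and so is any permutation which preserves each cluster.

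Suppose first that $\sigma$ moves at most two vertices in each cluster and has a balanced walk system of width $O(T)$ in $G$. Conjugating by a permutation which preserves each cluster, we bring the moved vertices to the first two tracks. The walks project to a balanced system of width $O(T)$ in $H$. So Proposition \ref{sparse} gives $\rt(G,\sigma)=O(T)$.

We write $\pi$ as a product of $O(1)$ permutations of this kind. Turn its walk system into curves in $G=G^1$ with a marking $A$. On each curve with at least $2K$ marks, divide the marks into runs of between $2K$ and $4K$ consecutive ones. Any $k$ runs meet at least $k$ clusters. By Hall's theorem we can select one mark from each run, all in different clusters. Let $A'$ be the set of selected marks.

Each stretch of $A'$ contains at most $8K$ other marks and has at most $8KT$ steps. So $\sigma_{A'}$ is of the kind just treated, and Lemma \ref{delete} gives $\pi=\tau_1\cdots\tau_{8K}\,\sigma_{A'}$.

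A transposition of $\tau_i$ shares a cluster with fewer than $4K$ others. Hence $\tau_i$ is a product of $4K$ involutions, each moving at most two vertices in any cluster. For each of them, the arcs given by Lemma \ref{delete} together with their reversals form a balanced walk system of width $O(T)$. This proves that $\rt(G,\pi)=O(T)$.

The proof is an algorithm. The conditional probabilities in Step 3 are obtained by convolving $O(\log N)$ distributions on a grid of mesh $N^{-2}$, and the local lemma is made constructive in \cite{MT}. All other choices are matchings, integral flows, greedy colorings and the vertex order of \cite{Karaganis}, which is found from a spanning tree. Each use of Lemma \ref{three} builds a factorization of one outcome from factorizations of the other two, and there are $O(J)$ such uses.
\end{proof}

\begin{proof}[Proof of Corollary \ref{memory}]
The trajectories of all the tokens form a balanced walk system for $\pi$, in which those of the auxiliary tokens are the closed walks. Its width is at most $\Delta r$.
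\end{proof}

The constant $C(\Delta)$ that we obtain is very large. We do not know whether Theorem \ref{main} holds with a constant independent of $\Delta$.

\section{Planar graphs}\label{section:planar}

To use Theorem \ref{main} one needs a balanced walk system. Fractional systems are found by linear programming, as in \cite{ST}, but rounding destroys the balance. In the plane it can be restored cheaply. Assume that $G$ is drawn in the plane and that $\pi\neq\id$.

Let $T$ be the least integer for which there are random walks $W_x$ from $x$ to $\pi(x)$, each of at most $T$ steps, such that $\sum_x\mathbb E[W_x]=0$ and the expected number of arrivals at each vertex is at most $T$. For a given $T$ this is a linear program of polynomial size, with one unit flow for each $x$ in $T+1$ consecutive copies of $G$. Its solution decomposes into polynomially many walks. An optimal factorization gives a solution, so $T\le\rt(G,\pi)\le3n$.

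Sample the $W_x$ independently and erase loops, obtaining simple paths $P_x$. By Chernoff's bound, with high probability $O(T+\log n)$ of them visit any vertex. Fix such paths. To balance them we need closed walks with total flow
$$z=-\sum_x[P_x]=\sum_x\big(\mathbb E[W_x]-[P_x]\big).$$
A walk $W_x$ followed by the reversal of $P_x$ is closed. Splitting these closed walks into simple directed cycles, we get
$$z=\sum_C\lambda_C[C],\qquad\lambda_C\ge0,\qquad\sum_{C\ni v}\lambda_C=O(T+\log n)\ \text{ for all }v,$$
where there are polynomially many cycles $C$, each of length at most $2T$.

A flow $\phi$ with zero divergence has a \textbf{height function} $h_\phi$ on the faces. It vanishes on the outer face, and $\phi(e)$ is the height on the left of $e$ minus the height on its right. The height function $h_C$ of a simple cycle is $0$ outside it and a constant $\pm1$ inside. We will round the $\lambda_C$ so that all heights change little.

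We use the following theorem of Bansal, Dadush, Garg and Lovett \cite{BDGL}. Given vectors $y_i$ of Euclidean norm at most $1$ and numbers $\xi_i\in[-1,1]$, one can sample signs $\epsilon_i$ in polynomial time so that $X=\sum_i(\epsilon_i-\xi_i)y_i$ satisfies $\mathbb E\,e^{\langle\theta,X\rangle}\le e^{20\|\theta\|_2^2}$ for all $\theta$.

Let $f_0,f_1,\dots,f_\ell$, with $\ell=O(n)$, be the faces met by a walk in the dual graph which starts at the outer face and traverses each edge of a spanning tree twice. Associate with $C$ a vector $y_C$ with two kinds of coordinates. For each vertex $v$ it has the indicator of $v\in C$. For each dyadic interval $[a,b]\subset[0,\ell]$ it has the number $h_C(f_b)-h_C(f_a)\in\{0,\pm1\}$. The dual walk crosses $C$ at most $4T$ times, so $\|y_C\|_2^2=O(T\log n)$.

Apply the quoted theorem to the rescaled vectors $y_C$ and the fractional parts of the $\lambda_C$. We get integers $\mu_C\in\{\lfloor\lambda_C\rfloor,\lceil\lambda_C\rceil\}$. The height of a face is a sum of $O(\log n)$ coordinates. So with high probability
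$$\sum_{C\ni v}\mu_C=O\big(T+\sqrt T\log n\big)\quad\text{for all }v,$$
and the integer flow $z'=z-\sum_C\mu_C[C]$ has a height function $h$ with
$$\max_f|h(f)|=O\big(\sqrt T\log^{3/2}n\big).$$

It remains to write $z'$ as an integer combination of short cycles. By the theorem of Gomory and Hu \cite{GH}, we can compute a tree on the set of faces such that deleting any tree edge $ff'$ leaves the two sides of a minimum cut between $f$ and $f'$ in the dual graph. If this cut has more than $2T$ edges, then none of our cycles separates $f$ from $f'$. Since $h=\sum_C(\lambda_C-\mu_C)h_C$, we then have $h(f)=h(f')$. Contract all such tree edges, so that $h$ becomes a function on the nodes of the contracted tree, and choose a root.

For a node $u$, let $D_u$ be the set of faces in its subtree. The boundary of $D_u$ has at most $2T$ edges. We use the heavy path decomposition of \cite{SlT}. If $u$ has children, let $u^+$ be a child with the largest set $D_{u^+}$, and put $R_u=D_u\setminus D_{u^+}$. For a leaf put $R_u=D_u$. The edges $uu^+$ form disjoint paths. Let $u^*$ be the parent of the top node of the path containing $u$, with the convention that $h(u^*)=0$ on the path containing the root.

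A face belonging to the node $u$ lies exactly in the sets $R_u,R_{u^*},R_{u^{**}},\dots$. There are $O(\log n)$ of these, because the number of faces in the subtree at least doubles at each step. By telescoping,
$$h=\sum_u\big(h(u)-h(u^*)\big)\mathbf 1_{R_u}.$$
The oriented boundary of $R_u$ has at most $4T$ edges and splits into edge-disjoint directed cycles. Take $|h(u)-h(u^*)|$ copies of these cycles, reversed if the coefficient is negative. Their total flow over all $u$ is $z'$. Each edge lies on the boundaries of $O(\log n)$ sets $R_u$, so these cycles arrive $O(\sqrt T\log^{5/2}n)$ times at any vertex.

Together with the paths $P_x$ and $\mu_C$ copies of each $C$, they form a balanced walk system for $\pi$ of width $O(T+\sqrt T\log^{5/2}n)$. The bounds which hold with high probability can be checked, and the sampling repeated if they fail. Theorem \ref{main} now gives the following.

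\begin{theorem}\label{planar}
Fix $\Delta$. There is a randomized algorithm, running in expected polynomial time, which takes a connected planar graph $G$ with $n$ vertices and maximum degree at most $\Delta$, and a permutation $\pi$ of its vertices, and factors $\pi$ into
$$O\big(r+\sqrt r\,\log^{5/2}n\big)=O\big(r+\log^5n\big)$$
layers, where $r=\rt(G,\pi)$. The result is always within a factor $O(\log^{5/2}n)$ of the optimum, and within a constant factor when $r\ge\log^5n$.
\end{theorem}

\end{document}
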